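\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\bT}{\mathbf T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fg}{\mathfrak g}
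\newcommand{\ft}{\mathfrak t}
\newcommand{\rD}{\mathrm D}
\newcommand{\rW}{\mathrm W}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\iHom}{\mathcal{H}om}

\begin{document}

\title[Integral duality for the variety of maximal tori]{Integral duality and the motivic Euler characteristic of the variety of maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over any scheme of characteristic $p$, the scheme of maximal tori of a reductive group has the $p$-local stable motivic homotopy type of a point. We deduce that its suspension spectrum is dualizable, with no prime inverted, over every scheme over a field. We then prove Morel's conjecture $\chi_{mot}(G/N_G(T))=1$ in the Grothendieck--Witt ring itself, for every reductive group over every field.
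\end{abstract}

\maketitle

\centerline{\bf Table of contents}
\medskip
1. Introduction

2. An Adams isomorphism for non-split tori

3. Proofs of the main theorems

\section{\bf Introduction}

Let $N$ be the normalizer of a maximal torus in a compact Lie group $G$. The Becker--Gottlieb transfer \cite{BG} splits $BG$ stably off $BN$. This uses two properties of $G/N$: it is dualizable, so that the transfer exists, and its Euler characteristic is $1$, so that the transfer splits the projection. Motivic transfers were constructed by Levine \cite{Lev} and by Carlsson and Joshua \cite{CJ}. In this paper we establish the motivic form of both properties, with integral coefficients and over an arbitrary field.

Let $\SH(S)$ be the motivic stable homotopy category of a scheme $S$, with unit $\one$, and let $\SH(S)_{(\ell)}$ be its localization at a prime $\ell$. We write $\bT$ for the pointed projective line, and $Y_+$ for the $\bT$-suspension spectrum of a smooth $S$-scheme $Y$. Put $\rD K=\iHom(K,\one)$. We call $K$ \emph{dualizable} if $\rD K\wedge A\to\iHom(K,A)$ is an isomorphism for every $A$. For any field $k$, the endomorphism ring of $\one$ in $\SH(k)$ is the Grothendieck--Witt ring $\GW(k)$; see \cite{Mo12} and \cite[Theorem 10.12]{BH}.

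\begin{definition}
Let $Y$ be a smooth $k$-scheme with $Y_+$ dualizable. Its \emph{motivic Euler characteristic} $\chi_{mot}(Y)\in\GW(k)$ is the composite
\[
\one\longrightarrow Y_+\wedge \rD Y_+\simeq \rD Y_+\wedge Y_+\longrightarrow\one
\]
of coevaluation and evaluation.
\end{definition}

Morel conjectured that $\chi_{mot}(G/N_G(T))=1$ in $\GW(k)$ for a split reductive group $G$ over a perfect field \cite[Conjecture 2.1]{Lev}. Levine treated $\mathrm{GL}_2$ and $\mathrm{SL}_2$. Joshua and Pelaez \cite[Theorem 1.2]{JP} proved the equality for split groups over perfect fields containing $\sqrt{-1}$, after inverting the characteristic exponent. Ananyevskiy \cite[Theorem 5.1]{An} proved that the Euler characteristic is a unit for every reductive group over every field, again after inverting the characteristic exponent. His integral statement in characteristic $p$ is conditional on the dualizability of $G/N_G(T)$.

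The prime $p$ is inverted in these results because the general duality theorem for smooth varieties is a theorem about $\SH(k)[1/p]$ \cite[Theorem 3.2.1]{EK}. For perfect $k$, integral dualizability would follow from resolution of singularities, a proof of which has been announced in \cite{Ti}; we make no use of it. For imperfect $k$ there are smooth varieties which are not dualizable \cite[\S5]{AK}. Our first result removes the hypotheses on the group, on the field and on the coefficients.

\begin{theorem}\label{main}
Let $G$ be a reductive group over an arbitrary field $k$, and let $T$ be a maximal torus of $G$. Then $(G/N_G(T))_+$ is dualizable in $\SH(k)$, and
\[
\chi_{mot}(G/N_G(T))=1\quad\text{in }\GW(k).
\]
If $k$ is perfect, the same holds for every smooth linear algebraic group $G$.
\end{theorem}

The main point is that, at the prime which had to be inverted, the whole stable homotopy type can be determined. For a reductive group scheme $G$ over $S$, let $\Tor_G$ be the smooth affine $S$-scheme of its maximal tori \cite[XII.5.4]{SGA3}. It depends only on the adjoint group, and it equals $G/N_G(T)$ when $G$ has a maximal torus $T$.

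\begin{theorem}\label{acyclic}
Let $G$ be a reductive group scheme over a scheme $S$.
\begin{enumerate}[\rm(i)]
\item If $S$ is an $\Fp$-scheme, then $(\Tor_G)_+\to\one$ is an isomorphism in $\SH(S)_{(p)}$.
\item If $S$ is a scheme over a field, then $(\Tor_G)_+$ is dualizable in $\SH(S)$. If $S$ is a $\bZ[1/2]$-scheme, it is dualizable in $\SH(S)_{(2)}$.
\end{enumerate}
\end{theorem}

For example, $\Tor_{\mathrm{PGL}_2}$ is the complement of $b^2-4ac=0$ in $\bP^2$. Its complex points have the homotopy type of $\mathbb{RP}^2$, but in characteristic $2$ it is $\bA^2$. The same example shows that integral dualizability fails in mixed characteristic (Remark \ref{sharp}).

\begin{corollary}\label{cor}
Let $G$ be a reductive group over a field $k$ and let $N=N_G(T)$. Let $\cP\to B$ be a $G$-torsor over a smooth $k$-variety, and let $q:\cP/N\to B$ be the projection.
\begin{enumerate}[\rm(i)]
\item The Becker--Gottlieb transfer $tr$ of $q$ is defined in $\SH(k)$, and $q\circ tr$ is an automorphism of $B_+$.
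\item If $k$ has characteristic $p>0$, then $q$ is an isomorphism in $\SH(k)_{(p)}$. In particular, restriction is an isomorphism $\CH^*(BG)_{(p)}\cong\CH^*(BN)_{(p)}$.
\end{enumerate}
\end{corollary}

We outline the argument. Let $E$ be the fiber of $(\Tor_G)_+\to\one$. In characteristic $p$ the $p$-torsion of a torus $T$ is infinitesimal, so its subgroups centralize every torus which they normalize. By induction on the number of roots, it follows that $T$ acts freely on $E_{(p)}$ in a homotopical sense. For a free action, homotopy fixed points are homotopy orbits twisted by a sphere of weight $\dim T$. The tautological point of $\Tor_G$ is fixed by the tautological torus, and this forces $E_{(p)}$ to be a retract of a spectrum more effective than itself.

Section 2 proves the comparison of fixed points with orbits. It is modeled on the Adams isomorphism and the method of isotropy separation in equivariant topology \cite{LMS}; a motivic Adams isomorphism for finite groups is due to Gepner and Heller \cite{GH}. Section 3 proves Theorem \ref{acyclic} and then Theorem \ref{main}. The final computation in characteristic zero uses the torus localization of \cite{JP}, the rank and signature computed in \cite{An}, and the Gauss--Bonnet formula of Levine and Raksit \cite{LR}.

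\section{\bf An Adams isomorphism for non-split tori}

\subsection{Conventions and isotropy separation}

In this section $\cD$ denotes $\SH$ or $\SH_{(\ell)}$, and schemes are separated and of finite type over $\bZ$ or over a field. We use the six operations freely \cite{CD}, and often omit pullbacks from the notation.

For a quotient stack, $\cD$ is the limit of the categories $\cD(B)$ over its smooth charts $B$; see \cite[\S12]{KR} and \cite{Ch,CDA}. The operations attached to schematic morphisms are computed on charts, and isomorphisms and dualizability are tested on charts. A smooth $\cG$-scheme $Y$ defines an object $Y_+\in\cD(B\cG)$, whose value on a torsor is the suspension spectrum of the twist of $Y$. All the twists that occur below are schemes. We recall three standard facts.

\begin{enumerate}[(F1)]
\item A map is an isomorphism if it is one at every field-valued point \cite[Proposition B.3]{BH}.
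\item If $\ell=2$ or the field $K$ has positive characteristic, then an element of $\GW(K)_{(\ell)}$ of rank prime to $\ell$ is a unit. Hence, if $\ell=2$ or we are in positive characteristic, a finite \'etale map $Y'\to Y$ of degree prime to $\ell$ induces a split epimorphism $Y'_+\to Y_+$ in $\SH_{(\ell)}$. Indeed, its composite with the transfer is invertible by (F1).
\item Let $Y$ be the complement of a $\cG$-stable relative strict normal crossings divisor in a smooth $\cG$-projective scheme. Then $Y_+$ is dualizable in $\cD(B\cG)$. To see this, stratify by the number of branches, and apply purity and induction on the dimension, allowing Thom spectra of equivariant vector bundles on the compactification.
\end{enumerate}

For a vector bundle $V$, let $a_V:\one\to\Th(V)$ be the map given by the zero section. We say that $a_V$ is \emph{nilpotent on $K$} if $a_{V^n}\wedge K=0$ for some $n$, where $V^n=V^{\oplus n}$. This holds for $K=Y_+$ if some $V^n$ has a nowhere vanishing section on $Y$. It also holds if it does for a direct summand of $V$. The objects on which $a_V$ is nilpotent are closed under shifts and cofibers.

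Fix a finite group $W$ and a $W$-torsor $\widetilde S\to S$. For $H\le W$, let $p_H:S_H=\widetilde S/H\to S$ be the projection. Let $\check C$ be the realization of the \v Cech nerve of $\coprod_{H'\subsetneq H}S_{H'}\to S_H$, and put
\[
\Phi_H=\mathrm{cofiber}(\check C_+\to\one)\in\cD(S_H).
\]

\begin{lemma}\label{sep}
\begin{enumerate}[\rm(i)]
\item $\Phi_H$ vanishes on $S_{H'}$ for every $H'\subsetneq H$.
\item Every $A\in\cD(S)$ is obtained by colimits and extensions from the objects $p_{H\#}(p_H^*A\wedge\Phi_H)$, $H\le W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \v Cech nerve splits over $S_{H'}$, which gives (i). Its terms are disjoint unions of schemes $S_{H'}$ with $H'\subsetneq H$. By induction on $|H|$, the object $p_{H\#}p_H^*A$ is therefore obtained in the stated way. Take $H=W$.
\end{proof}

\subsection{Direct images along torsors under tori}

Suppose that a torus $Q$ acts on $Z$. We call $F\in\cD(Z)$ \emph{$Q$-invariant} if its pullbacks to $Q\times Z$ by the action and by the projection are isomorphic. By smooth base change, direct images along equivariant maps preserve invariance. The next lemma is the familiar contraction argument for monodromic sheaves; compare \cite{Sp}.

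\begin{lemma}\label{contract}
Let $L$ be a line bundle on $B$ and let $\rho:L^\circ\to B$ be the complement of its zero section. Let $\Gm$ act by $t\cdot v=t^wv$, where $w\geq1$. There is a natural transformation $\rho_*\to\Sigma\rho_!$, compatible with the projection maps, which is invertible on $\Gm$-invariant objects.
\end{lemma}

\begin{proof}
Let $j:L^\circ\to\bP(L\oplus\cO)$ be the inclusion, and let $i_0,i_\infty$ be the complementary sections. Localization gives a cofiber sequence
\[
\rho_!F\longrightarrow\rho_*F\longrightarrow i_0^*j_*F\oplus i_\infty^*j_*F .
\]
Our transformation is the composite $\rho_*F\to i_0^*j_*F\to\Sigma\rho_!F$. It suffices to show that both components of the second arrow are invertible when $F$ is invariant. By symmetry we consider the first. Its fiber is $q_*F'$, where $q:L\to B$ is the projection and $F'$ is the extension of $F$ by zero to $L$.

The action extends to $\alpha:\bA^1\times L\to L$, and $\alpha^{-1}(L^\circ)=\Gm\times L^\circ$. By invariance, $\alpha^*F'$ is the extension by zero of $\pr_L^*F'$ from $\Gm\times L$. Thus $\pr_{L*}\alpha^*F'$ is the fiber of the restriction $\pr_{L*}\pr_L^*F'\to F'$ to $t=0$, which is zero by homotopy invariance. Pulling back by $\alpha$ and restricting to $t=1$ factors the identity of $q_*F'$ through $q_*\pr_{L*}\alpha^*F'=0$.
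\end{proof}

From now on, tori over $S$ are obtained from $W$-lattices by descent along $\widetilde S$. We write $r_H(T)$ for the rank of the $H$-invariants in the character lattice of $T$.

\begin{proposition}\label{push}
Let $Q\to T'$ be a surjection of such tori. Let $Z\to P$ be a $T'$-torsor over a projective $S$-scheme, let $g:Z\to S$ be the structure map, and let $F\in\cD(Z)$ be $Q$-invariant.
\begin{enumerate}[\rm(i)]
\item Over $S_H$ we have $g_*F\wedge\Phi_H\simeq\Sigma^{r_H(T')}g_!F\wedge\Phi_H$.
\item The map $g_*F\wedge A\to g_*(F\wedge g^*A)$ is invertible for all $A\in\cD(S)$.
\item If $g$ is smooth and $F$ is dualizable, then $g_\#F$ is dualizable.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) we may assume $H=W$. The invariant characters define an exact sequence of tori
\[
1\to T'_a\to T'\to\Gm^s\to1,\qquad s=r_W(T'),\quad r_W(T'_a)=0.
\]
Accordingly $g$ is the composite of the $T'_a$-torsor $h:Z\to Z/T'_a$, of $s$ torsors under $\Gm$, and of $P\to S$. All these maps are $Q$-equivariant, so we may treat them one at a time. The last is proper. For each $\Gm$-torsor, surjectivity of $Q\to\Gm^s$ provides a $W$-invariant cocharacter of $Q$ acting trivially on the base and with positive weight on the fibers. So Lemma \ref{contract} applies to it.

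To treat $h$, choose a $W$-stable lattice polytope of full dimension for $T_a'$. Twisting its toric variety gives a compactification $\overline Z$ of $Z$, projective over $Z/T'_a$. The boundary has a stratum for each $W$-orbit of nonzero cones $\sigma$ of the fan, and that stratum maps to $S_{W_\sigma}$. The stabilizer $W_\sigma$ fixes the nonzero sum of the primitive generators of $\sigma$, so $W_\sigma\ne W$. Hence $\Phi_W$ vanishes on the boundary. The cofiber of $h_!F\to h_*F$ is a proper direct image from the boundary, so it is killed by $\Phi_W$. This proves (i).

These isomorphisms are compatible with the projection maps, and $F\wedge g^*A$ is again invariant. By the projection formula for $g_!$, the cofiber of the map in (ii) is killed by every $\Phi_H$. It vanishes by Lemma \ref{sep}. Finally, (iii) follows from
\[
\iHom(g_\#F,A)\simeq g_*(\rD F\wedge g^*A)\simeq g_*\rD F\wedge A.\qedhere
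\]
\end{proof}

\subsection{The Adams isomorphism}\label{ss.adams}

Let $T$ be a torus over $S$ with character lattice $M$, and let $\pi:BT\to S$ be the projection. Choose a finite $W$-stable generating set $\Lambda\subset M$. For $J\subset\Lambda$ with stabilizer $W_J$, let $V_J$ be the representation of $T$ over $S_{W_J}$ obtained by descent from $\bigoplus_{\lambda\in J}\cO e_\lambda$. Here $e_\lambda$ has weight $\lambda$, and $W_J$ permutes the basis.

A geometric point of $V_J^m$ has a component in $\bA^m$ for each $\lambda\in J$. Its \emph{support} is the set of $\lambda$ for which this component is nonzero. Let $U_{J,m}\subset V_J^m$ be the open subscheme of points with support $J$, and put $V=V_\Lambda$ and $U_m=U_{\Lambda,m}$.

Stratify $V^m$ by the $W$-orbit of the support. The stratum of $J$ is $U_{J,m}$, and it has the Nisnevich neighborhood $U_{J,m}\times V^m_{\Lambda-J}$. Thus the cofiber $V^m/U_m\in\cD(BT)$ has a finite filtration, natural in $m$, with subquotients
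\begin{equation}\label{pieces}
p_{W_J\#}\big((U_{J,m})_+\wedge\Th(V_{\Lambda-J}^m)\big),\qquad J\subsetneq\Lambda\ \text{ up to }W.
\end{equation}
The same applies to each $J$ in place of $\Lambda$. By induction on $|J|$, all the $(U_{J,m})_+$ are dualizable.

Fix $m\ge1$ and write $U=U_m$. Let $Q$ be the diagonal torus of $V$, with character lattice $\bZ^\Lambda$. Then $T\subset Q$, and $Z=U/T$ is a $Q/T$-torsor over $U/Q$, which is a form of $(\bP^{m-1})^\Lambda$. Let $u:Z\to BT$ classify $U\to Z$, and put $g=\pi u$. Since $Q$ acts on this $T$-torsor, every object $u^*K$ is $Q$-invariant.

\begin{theorem}\label{adams}
For $K\in\cD(BT)$ and $H\le W$, there is an isomorphism over $S_H$
\[
\pi_*(U_+\wedge K)\wedge\Phi_H\simeq\Sigma^{-r_H(T)}\,\Th(\mathrm{Lie}\,T)\wedge g_\#u^*K\wedge\Phi_H .
\]
\end{theorem}

\begin{proof}
By smooth base change we may assume $H=W$. Write $\Phi=\Phi_W$. Since $U_+$ is dualizable,
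\begin{equation}\label{finite}
\pi_*(\rD U_+\wedge K')\simeq\pi_*u_*u^*K'=g_*u^*K'
\end{equation}
for every $K'$. By Proposition \ref{push}(ii), $\pi_*$ commutes with $-\wedge\Phi$ on the objects $\rD U_+\wedge K'$. It therefore does so on $U_+\wedge K$, which is a retract of $\rD U_+\wedge U_+\wedge U_+\wedge K$.

Let $\Lambda_1,\dots,\Lambda_s$ be the orbits of $W$ on $\Lambda$, and put $U'=\prod_i(V_{\Lambda_i}^m-0)\supset U$. The cofiber $C=U'/U$ is built from those objects \eqref{pieces} for which $J$ meets every orbit. For these $W_J\neq W$, so $C\wedge\Phi=0$. Also $\rD C\wedge\Phi=0$, since $\rD C$ is a retract of $\rD C\wedge C\wedge\rD C$.

For a vector bundle $V'$, the object $(V'-0)_+$ is the fiber of $a_{V'}$. Dualizing gives $(V'-0)_+\simeq\Sigma^{-1}\Th(V')\wedge\rD(V'-0)_+$. Applying this to the factors of $U'$, we obtain
\[
U_+\wedge\Phi\simeq\Sigma^{-s}\,\rD U_+\wedge\Th(V^m)\wedge\Phi .
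\]
Now $r_W(Q/T)=s-r_W(T)$. So \eqref{finite} and Proposition \ref{push}(i) give
\[
\pi_*(U_+\wedge K)\wedge\Phi\simeq\Sigma^{-s}g_*u^*(\Th(V^m)\wedge K)\wedge\Phi\simeq\Sigma^{-r_W(T)}g_!u^*(\Th(V^m)\wedge K)\wedge\Phi .
\]
To conclude, use $g_\#\simeq g_!(\Th(T_g)\wedge-)$ and the exact sequence $0\to g^*\mathrm{Lie}\,T\to u^*V^m\to T_g\to0$.
\end{proof}

The same construction gives a dualizability criterion for quotients.

\begin{proposition}\label{quot}
Let $S$ be affine. Let $1\to A\to\cG\to\Pi\to1$ be an extension of a finite constant group by a smooth diagonalizable group, with $\cG(S)\to\Pi$ surjective. Let $Y$ be a $\cG$-torsor over a smooth affine $S$-scheme. If $Y_+$ is dualizable in $\cD(B\cG)$, then $(Y/A)_+$ is dualizable in $\cD(B\Pi)$.
\end{proposition}

\begin{proof}
Induce a faithful sum of characters of $A$ to $\cG$. The resulting representation $V$ is a sum of lines permuted by $\cG$. Let $Q\supset A$ be its diagonal torus, and let $U\subset V^m$ be the locus of full support. The vector bundle associated with $V$ on the affine scheme $Y/\cG$ is globally generated. For large $m$ this gives a $\cG$-map $Y\to U$, so $Y/A$ is a $\Pi$-equivariant retract of $(Y\times U)/A$.

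The suspension spectrum of the latter is $g_\#u^*Y_+$, where $u:[U/\cG]\to B\cG$ and $g:[U/\cG]\to B\Pi$. Over a chart of $B\Pi$, the source of $g$ is a torsor under the twist of $Q/A$ over a form of a product of projective spaces. The object $u^*Y_+$ is invariant under the twist of $Q$. Apply Proposition \ref{push}(iii).
\end{proof}

\section{\bf Proofs of the main theorems}

The assertions of Theorem \ref{acyclic} are Zariski local on $S$ and stable under base change. We may therefore assume that $S$ is affine of finite type over a prime field or over $\bZ[1/2]$, and that $G$ is a form of a split adjoint group $G_0$. There is nothing to prove if $G_0$ is trivial. Let $T_0\subset G_0$ be a split maximal torus, of rank $r\ge1$, and put
\[
\Gamma=\mathrm{Aut}(G_0),\qquad N=N_\Gamma(T_0),\qquad W=N/T_0,\qquad X=\Tor_{G_0}=\Gamma/N .
\]
Thus $W$ is the full automorphism group of the root system, and it acts faithfully on the character lattice $M$ of $T_0$. Forms of $G_0$ correspond to $\Gamma$-torsors. Forms with a chosen maximal torus correspond to $N$-torsors, so each such torus comes with a $W$-torsor which splits it.

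Until Theorem \ref{acyclic}(i) is proved, we work over $\Fp$ and take $\cD=\SH_{(p)}$. \emph{We assume inductively that Theorem \ref{acyclic}(i) holds for all reductive group schemes with fewer roots than $G_0$.} Let $E\in\cD(B\Gamma)$ be the fiber of $X_+\to\one$, and let $E_G\in\cD(S)$ be its value on a form $G$ over $S$.

\begin{proposition}\label{section}
The map $X_+\to\one$ has a section in $\cD(B\Gamma)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a coadjoint orbit.} Let $\widetilde G$ be the simply connected cover of $G_0$, with Lie algebra $\fg$ and Cartan subalgebra $\ft$. The group $\Gamma$ acts on $\fg^*$, whose zero weight space is $\ft^*$. A Sylow $p$-subgroup of $W$ fixes some nonzero $\xi\in\ft^*(\Fp)$. The set $\Xi=W\xi$ then has cardinality prime to $p$.

Let $Y=\Gamma\xi$. A Borel subgroup containing $T_0$ has the same orbit through $\xi$ as its unipotent radical, and this orbit is closed \cite[4.10]{Bo}. Since the flag variety is complete, $Y$ is closed in $\fg^*$.

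No multiple $n\alpha$ with $n\ge2$ of a root is a weight of $\fg^*$. So the root group of $\alpha$ fixes $\xi$ if and only if its Lie algebra kills $\xi$, that is, if and only if $\langle\xi,\alpha^\vee\rangle=0$. Hence the stabilizers $\Gamma_\xi$ and $\widetilde G_\xi$ are smooth. The group $\Gamma_\xi^0$ is reductive because $Y$ is affine \cite{Ri}. It has fewer roots than $G_0$ because the coroots span $\ft$. Conjugacy of its maximal tori shows that $Y\cap\ft^*=\Xi$ as a set.

The map $\Gamma/N_\xi\to Y$ is the scheme of maximal tori of the family of connected stabilizers. By induction it gives an isomorphism in $\cD(B\Gamma)$. Since $\Gamma/N_\xi$ maps to $X$, it suffices to split $\epsilon:Y_+\to\one$.

\emph{Step 2: the tangent spaces of $Y$ do not escape to infinity.} Let $d=\dim Y$. The embedded tangent space at $\eta\in Y$ is $\eta+\fg_\eta^\perp$, where $\fg_\eta$ is the Lie algebra of $\widetilde G_\eta$. Let
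\[
\overline Y\subset\bP(\fg^*\oplus\Fp)\times\mathrm{Gr}_{d+1}(\fg^*\oplus\Fp)
\]
be the closure of the graph of the Gauss map. We claim that no plane occurring in $\overline Y$ lies in the hyperplane at infinity.

Let $\cO$ be a discrete valuation ring with fraction field $K$, and let $\eta\in Y(K)$. It suffices to find a point of $\fg^*_\cO$ in $\eta+\fg_\eta^\perp$. The lattice $\fg_\eta\cap\fg_\cO$ is a direct summand of $\fg_\cO$. So it suffices to show that $\eta(y)\in\cO$ for every $y$ in this lattice.

Lift $\xi$ to a weight $\lambda$, and fix a representation of $\widetilde G$ over $\Fp$ in which all the weights in $W\lambda$ occur. Over $\overline K$, conjugate $\eta$ by $\widetilde G$ to some $w\xi$. Every element of the Lie algebra of a smooth connected affine group lies in the Lie algebra of a Borel subgroup \cite[14.25]{Bo}. After a further conjugation by $\widetilde G_{w\xi}$, the element $y$ thus becomes $t+n$, with $t\in\ft$ and $n$ a sum of positive root vectors. Then $\eta(y)=(w\xi)(t)$ is an eigenvalue of $y$ in our representation. As $y\in\fg_\cO$, this eigenvalue is integral over $\cO$. The claim follows.

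\emph{Step 3: a collapse map.} By Step 2, the affine parts of these planes form a $\Gamma$-equivariant bundle of affine spaces $\cA\subset\overline Y\times\fg^*$ over $\overline Y$. Let $j:Y\to\overline Y$ be the open immersion. Over $Y$, the section $s(\eta)=(\eta,\eta)$ identifies $\cA$ with the tangent bundle $T_Y$. Moreover $s(Y)$ is closed in $\cA$, because $Y$ is closed in $\fg^*$. We obtain an equivariant map over $\overline Y$
\[
\one\simeq\cA_+\longrightarrow\cA/(\cA-s(Y))\simeq j_!\Th(T_Y).
\]
Let $f$ and $\bar f$ be the structure maps of $Y$ and $\overline Y$. Since $\bar f$ is proper, we get
\[
\tau:\one\longrightarrow\bar f_*\one\longrightarrow f_!\Th(T_Y)\simeq Y_+\qquad\text{in }\cD(B\Gamma).
\]

\emph{Step 4: its degree.} By (F1) and (F2), it remains to show that $\epsilon\tau$ has rank prime to $p$ at every geometric point of $B\Gamma$. All these points factor through the trivial torsor over $\Fp$, so there is only one rank $\delta\in\bZ_{(p)}$ to compute.

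Restrict to $BT_0$, and consider the localization sequence
\[
(Y-\Xi)_+\longrightarrow Y_+\overset{\kappa}\longrightarrow\bigoplus_{y\in\Xi}\Th(T_{Y,y}).
\]
By construction, the $y$-component of $\kappa\tau$ is $a_{T_{Y,y}}$. The sum $\sigma:\one\to Y_+$ of the points of $\Xi$ has the same composite with $\kappa$. Hence $\tau-\sigma$ factors through $(Y-\Xi)_+$. The projection to $\fg^*/\ft^*$ vanishes nowhere on $Y-\Xi$, so
\[
a_{\fg^*/\ft^*}\circ(\epsilon\tau-|\Xi|)=0 .
\]
In the $p$-local Chow ring of the chart $(\bP^n)^r\to BT_0$, this reads $(\delta-|\Xi|)\prod_\alpha c_1(\alpha)=0$, the product being over the roots. This ring is torsion free, and the product is nonzero for large $n$. Therefore $\delta=|\Xi|$.
\end{proof}

The next proposition says that a maximal torus acts freely on $E$.

\begin{proposition}\label{free}
Let $G$ be a form of $G_0$ over an affine scheme $S$, with a maximal torus $T$. Regard $E$ as an object of $\cD(BT)$. For suitable $\Lambda$ and $m$ as in \S\ref{ss.adams}, the map $(U_m)_+\wedge E\to E$ has a section.
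\end{proposition}

\begin{proof}
Write $Y=\Tor_G$. It is affine, so for large $\Lambda$ and $n$ there is a $T$-equivariant closed embedding $Y\subset V^n$. We claim that
\begin{equation}\label{nilp}
a_{V_{\Lambda-J}}\text{ is nilpotent on }(U_{J,m})_+\wedge E\text{ over }S_{W_J},\text{ for all }m\text{ and all }J\subsetneq\Lambda .
\end{equation}
Grant this. Call a sequence of objects \emph{ind-zero} if each term maps by zero to a later one; such sequences are closed under extensions. The transition map from $m$ to $m'$ on \eqref{pieces} factors through smashing with $a_{V_{\Lambda-J}^{m'-m}}$. So the sequence $(V^m/U_m)\wedge E$ is ind-zero. The compatible maps $E\to(V^m/U_m)\wedge E$ are therefore zero for large $m$, which proves the proposition.

To prove \eqref{nilp}, we work over $S_{W_J}$ and distinguish two cases.

\emph{Case 1: $J$ does not span $M/p$.} Let $A\subset T$ be the subgroup with character group $M/(pM+\bZ J)$. It is nontrivial and infinitesimal. The automorphism group scheme of a torus is \'etale, so a torus normalized by $A$ is centralized by $A$. Hence the fixed point scheme is
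\[
Y^A=\Tor_{C},\qquad C=C_G(A)^0 .
\]
The group $C$ is reductive \cite[A.8.10, A.8.12]{CGP}. It has fewer roots than $G$, since $G$ is adjoint. The inductive hypothesis, applied to the twists of $C$, gives $Y^A_+\simeq\one$ in $\cD(BT)$. Thus $E$ is the cofiber of $Y^A_+\to Y_+$. If $\nu$ is the normal bundle of $Y^A$, purity gives a cofiber sequence
\[
(Y-Y^A)_+\longrightarrow E\longrightarrow\Sigma(\nu-0)_+ .
\]
The projection $Y\to(V/V^A)^n$ has zero scheme $Y^A$. So it vanishes nowhere on $Y-Y^A$, and its differential vanishes nowhere on $\nu-0$. Hence $a_{V/V^A}$ is nilpotent on $E$. Finally, $V/V^A$ is a direct summand of $V_{\Lambda-J}$.

\emph{Case 2: $J$ spans $M/p$.} Then $w=[M:\bZ J]$ is finite and prime to $p$. Let $V''$ be obtained from $V'=V_{\Lambda-J}$ by multiplying all weights by $w$. Raising the coordinates to the $w$-th power gives a map $\Th(V')\to\Th(V'')$ which carries $a_{V'}$ to $a_{V''}$. Its rank at each point is a power of $w$, so it is invertible by (F1) and (F2). It thus suffices to prove that $a_{V''}$ is nilpotent on $(U_{J,m})_+$.

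Consider the affine $T$-scheme
\[
\widetilde U=\Big\{(x,y)\in V_J^m\times(V_J^\vee)^m:\ \sum_{i=1}^m x_{\lambda,i}\,y_{\lambda,i}=1\text{ for all }\lambda\in J\Big\}.
\]
It is a torsor under a vector bundle on $U_{J,m}$, so $\widetilde U_+\simeq(U_{J,m})_+$. Over $\widetilde S$, the monomials in $x,y$ of any given weight in $\bZ J$ generate the unit ideal. The weights of $V''$ lie in $\bZ J$. By descent, $V''$ is generated on $\widetilde U$ by finitely many equivariant sections. Since $V''\ne0$, they have no common zero, as required.
\end{proof}

Let $\cC^{a,b}(S)\subset\SH(S)$ be the class generated under colimits and extensions by the objects $\Sigma^a\Gm^{\wedge b}\wedge Y_+$, with $Y$ smooth over $S$. These classes decrease as $a$ or $b$ increases. They are stable under retracts, $p$-localization, pullbacks and the functors $f_\#$, and indices add under smash products. By \v Cech descent, membership is Zariski local on $S$. In particular, the Thom spectrum of a bundle of rank $r$ lies in $\cC^{r,r}$.

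\begin{proposition}\label{boot}
Suppose that $E_G\in\cC^{a,b}(S)$ for all forms $G$ of $G_0$ over all $S$ of finite type over $\Fp$. Then the same holds with $\cC^{a,b+r}$ in place of $\cC^{a,b}$. If moreover $E_{G_0}=0$ over $\Fp$, it holds with $\cC^{a+1,b+r}$.
\end{proposition}

\begin{proof}
We may assume that $S$ is affine. Proposition \ref{section} gives a retraction $X_+\to E$. As $[X/\Gamma]=BN$, it is adjoint to a map $\theta:\one\to E$ on $BN$.

Let $f:S'=\Tor_G\to S$ be the structure map, and let $T\subset G_{S'}$ be the tautological torus. Let $\pi:BT\to S'$ be the projection and $e:S'\to BT$ the trivial torsor. Twisting the pair $(G_{S'},T)$ by $T$-torsors defines a map $BT\to BN$, whose composite with $e$ classifies that pair. Pull $\theta$ back to $BT$. Then $e^*\theta:\one\to f^*E_G$ is adjoint to the retraction $f_\#\one\to E_G$.

By Proposition \ref{free} over $S'$, the map $\theta$ lifts to $U_+\wedge E$ for some $U=U_m$. By adjunction the lift factors through $\pi^*\pi_*(U_+\wedge E)$. So $e^*\theta$ factors through $\pi_*(U_+\wedge E)$, and
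\[
E_G\ \text{ is a retract of }\ f_\#\pi_*(U_+\wedge E).
\]
By Lemma \ref{sep} and Theorem \ref{adams}, it suffices to consider the objects
\[
\Sigma^{-r_H(T)}\,\Th(\mathrm{Lie}\,T)\wedge g_\#u^*E\wedge\Phi_H,\qquad H\le W.
\]
Here $u^*E=E_{G'}$ for a form $G'$ of $G_0$ over $Z=U/T$, and $\Phi_H\in\cC^{0,0}$. So the object indexed by $H$ lies in $\cC^{a+r-r_H(T),\,b+r}$. This proves the first assertion.

If $H\neq1$, then $r_H(T)<r$, since $W$ acts faithfully on $M$. If $H=1$, then after base change to $S'_H$ the group $G'$ contains the split maximal torus $T$. It is then Zariski locally isomorphic to $G_0$. So the object indexed by $H=1$ vanishes when $E_{G_0}=0$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{vanish}
Let $k$ be an infinite perfect field of characteristic $p$. If $F\in\bigcap_b\cC^{0,b}(k)$ is killed by a power of $p$, then $F=0$.
\end{lemma}

\begin{proof}
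Let $L/k$ be finitely generated, and let $b>\mathrm{trdeg}(L/k)$.

We first check that the Milnor--Witt group $K^{MW}_b(L)$ is $p$-divisible. Suppose $p$ is odd. The kernel of $K_b^{MW}(L)\to K_b^M(L)$ is a module over the Witt ring of $\Fp$, so it is killed by $4$. Also $K^M_b(L)/p$ embeds in $\Omega^b_L=0$ \cite[Theorem 2.1]{BK}. This settles the case of odd $p$.

Suppose $p=2$. Among any $b$ units of $L$, one lies in the field generated over $L^2$ by the preceding ones. So it suffices to show that
\[
[a_1]\cdots[a_j][c]\equiv0\pmod2\qquad\text{for }c\in L^2(a_1,\dots,a_j)^\times .
\]
We have $[cc']=[c]+\langle c\rangle[c']$ and $[c^2]=2[c]$. Hence the $c$ satisfying the congruence form a group containing the squares, which gives the case $j=0$. For $j>0$, the group $L^2(a_1,\dots,a_j)^\times$ is generated by the elements $v$, $a_j$ and $1-a_jv\ne0$, with $v\in L^2(a_1,\dots,a_{j-1})^\times$. For $v$, use induction and graded commutativity. For $a_j$, use $[a_j][a_j]=[a_j][-1]=0$. For $1-a_jv$, induction allows us to replace $[a_j]$ by $[a_jv]$, and the Steinberg relation applies.

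Next we show that the group $[\one,\Gm^{\wedge b}\wedge Y_+]_L$ of maps in $\SH(L)$ is $p$-divisible for every smooth $k$-scheme $Y$. Put $Y'=\Gm^b\times Y$. By \cite[\S11]{GP} (see also \cite[\S3.5]{EHKSY}), the group $[\one,Y'_+]_L$ is generated by the classes of framed correspondences. Such a correspondence consists of a finite reduced subscheme $Z\subset\bA^n_L$, an \'etale neighborhood $i:Z\to\cU$, a map $\varphi:\cU\to\bA^n$ with zero set $Z$, and a map $h:\cU\to Y'$. Its class is
\[
\bT^{\wedge n}\longrightarrow\cU/(\cU-Z)\xrightarrow{(\varphi,h)}\bT^{\wedge n}\wedge Y'_+ .
\]
The second arrow is adjoint to the composite
\[
i_*\one\xrightarrow{\,i_*i^*h\,}i_*\one\wedge Y'_+\xrightarrow{\,\varphi\wedge 1\,}\bT^{\wedge n}\wedge Y'_+\qquad\text{in }\SH(\cU).
\]
Project to the summand $\Gm^{\wedge b}\wedge Y_+$ of $Y'_+$. The class then becomes the image, under a group homomorphism, of
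\[
i^*h\in\bigoplus_{z\in Z}[\one,\Gm^{\wedge b}\wedge Y_+]_{L(z)} .
\]
Each component of $i^*h$ is the product of a symbol in $K_b^{MW}(L(z))$ with a point of $Y$. It is divisible by $p$ by the first part, applied to $L(z)$.

By Morel's connectivity theorem \cite{Mo05}, the functor $[\one,-]_L$ is right exact on connective spectra. It therefore takes $p$-divisible values on all of $\cC^{0,b}(k)$.

Now suppose $F\ne0$, and consider its lowest nonzero homotopy module. There are a shift and $\Gm$-twist $F'$ of $F$, and a finitely generated $L/k$, such that $F'$ is connective and $[\one,F']_L\ne0$. Over a perfect field, a connective effective spectrum lies in $\cC^{0,0}$ \cite[Proposition 4]{Ba}. Every $\Gm$-twist of $F'$ is connective and effective, so $F'\in\cC^{0,b}(k)$ for every $b$. Thus $[\one,F']_L$ is $p$-divisible and killed by a power of $p$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{acyclic}(i).}
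By Proposition \ref{section}, every $E_G$ lies in $\cC^{0,0}$. By Proposition \ref{boot}, it lies in $\cC^{0,b}$ for all $b$.

Consider first the split group. Let $k$ be the union of the extensions of $\Fp$ of degree prime to $p$. Lemma \ref{vanish} shows that $E_{G_0}/p$ vanishes over $k$, so $E_{G_0}$ is rational over $k$. Now $\SH(k)_\bQ\simeq\mathrm{DM}(k,\bQ)$ \cite[\S16]{CD}. The rational motive of $X$ is the summand of Weyl group invariants in that of $G_0/T_0$. The latter is the motive of the flag variety, a sum of motives $\bQ(i)[2i]$. Its Chow ring is the coinvariant algebra, whose invariants are $\bQ$ in degree zero. Hence $E_{G_0}$ vanishes over $k$. By compactness it vanishes over a finite subfield of $k$, and by (F2) it vanishes over $\Fp$.

The second assertion of Proposition \ref{boot} now shows that every $E_G$ lies in $\cC^{a,0}$ for all $a$. Over any field such an object is zero, by Morel's connectivity theorem; see \cite[\S2.1]{Hoy}. By (F1), $E_G=0$. This completes the induction. \qed

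\medskip
\noindent{\bf Proof of Theorem \ref{acyclic}(ii).}
Over $\bQ$, apply (F3) to a $\Gamma$-equivariant compactification of $X$ given by resolution of singularities in characteristic zero.

Next let $\ell$ be a prime invertible on $S$, and assume that $\ell=2$ or that $S$ is an $\Fp$-scheme. We prove dualizability in $\SH(S)_{(\ell)}$. Let $S'\to S$ be the scheme of primitive $\ell$-th roots of unity, which is finite \'etale of degree $\ell-1$. Let $\cP=\mathrm{Isom}(G_0,G)_{S'}$, and let $N'\subset N$ be the preimage of a Sylow $\ell$-subgroup $\Pi$ of $W$. The map $\cP/N'\to\Tor_G$ is finite \'etale of degree prime to $\ell$. Finite \'etale direct images preserve dualizable objects. By (F2), it therefore suffices to show that $(\cP/N')_+$ is dualizable over $S'$.

The wonderful compactification of $G_0$ is smooth and projective over the base, with relative strict normal crossings boundary; see \cite{St,DS}, and \cite{Li} for arbitrary bases. The action of $G_0\times G_0$ and the automorphisms of $G_0$ extend to it. Taking a copy for each component of $\Gamma$ gives a $\Gamma\times\Gamma$-equivariant compactification of $\Gamma$. Twisting on one side and applying (F3), we see that $\cP_+$ is dualizable on $BN'$.

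Apply Proposition \ref{quot} with $A=T_0$. It shows that $(\cP/T_0)_+$ is dualizable on $B\Pi$. Then apply it repeatedly with $A$ a central subgroup of order $\ell$, which is isomorphic to $\mu_\ell$ over $S'$. After finitely many steps we find that $(\cP/N')_+$ is dualizable.

This proves the assertion for $\bZ[1/2]$-schemes. For an $\Fp$-scheme it proves dualizability at every $\ell\neq p$, and part (i) proves it at $p$. Since $(\Tor_G)_+$ is compact, $\iHom((\Tor_G)_+,-)$ commutes with localization at primes. So dualizability can be checked one prime at a time. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Suppose first that $G$ is reductive; we may take it to be adjoint. Dualizability is contained in Theorem \ref{acyclic}(ii). The torsion of $\GW(k)$ is $2$-primary, so it suffices to prove the equality in $\GW(k)_{(2)}$. In characteristic $2$ this follows from Theorem \ref{acyclic}(i).

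For a reductive group scheme over a regular $\bZ[1/2]$-algebra $R$ of finite dimension, Theorem \ref{acyclic}(ii) defines an Euler characteristic in $\mathrm{End}(\one_R)_{(2)}$. The unit of the Hermitian $K$-theory spectrum \cite{PW} sends it to a class in $\GW(R)_{(2)}$. This class commutes with base change, and over a field it is $\chi_{mot}(\Tor_G)$.

\emph{Characteristic zero: reductions.} Choose a smooth projective $G$-equivariant compactification of $\Tor_G$ with strict normal crossings boundary. Let $D_I$ be the intersections of the boundary components, including the whole compactification for $I=\emptyset$. Additivity \cite[Theorem 2.9]{JP} gives
\[
\chi_{mot}(\Tor_G)=\sum_I(-\langle-1\rangle)^{|I|}\chi_{mot}(D_I).
\]
By \cite[Theorem 1.3]{LR}, $\chi_{mot}(D_I)$ is determined by the Hodge cohomology of $D_I$ with its trace pairing. The connected group $G$ preserves $D_I$, and by Hodge theory it acts trivially on this cohomology. Twisting by a $G$-torsor therefore changes no term of the sum. So we may assume that $G$ is quasi-split.

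Then $G$ is a product of Weil restrictions of absolutely simple quasi-split groups, and $\Tor_G$ decomposes in the same way. The norm functors of \cite{BH} are symmetric monoidal and extend Weil restriction. They thus preserve the property of having Euler characteristic $1$, and we may assume that $G$ is absolutely simple. Extensions of odd degree are injective on $\GW$. After an extension of degree $1$ or $3$, we may assume that the Galois group acts on the Dynkin diagram through a group of order at most $2$.

\emph{Characteristic zero: the universal case.} Now $G$ is a specialization of a quasi-split group over $R=\bZ[1/2][t^{\pm1}]$ split by $R[\sqrt t]$. The rank of $\chi_{mot}(\Tor_G)$ is $1$ by \cite[\S3]{An}. So it suffices to show that the Witt class $\beta\in\rW(R)_{(2)}$ of $\chi_{mot}-1$ for this group is zero. We have
\[
\rW(R)=\rW(\bZ[1/2])\oplus\langle t\rangle\rW(\bZ[1/2]),\qquad\rW(\bZ[1/2])=\bZ\oplus(\bZ/2)\langle1,-2\rangle ;
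\]
see \cite{OP} and \cite[Chapter IV]{MH}. Write
\[
\beta=m_0+m_1\langle t\rangle+\langle1,-2\rangle(e_0+e_1\langle t\rangle),\qquad m_i\in\bZ_{(2)},\quad e_i\in\bZ/2 .
\]
For every real reductive group, the signature of $\chi_{mot}(\Tor_G)$ is $1$ \cite[\S4]{An}. The real points $t=\pm1$ therefore give $m_0=m_1=0$.

Over $\bQ(\sqrt{-1})(t)$, the centralizer of a maximal split torus is a maximal torus. So the split torus has a single fixed point on $\Tor_G$. Over a field containing $\sqrt{-1}$, a smooth variety with an action of a split torus has the same Euler characteristic as its fixed locus \cite[Theorem 3.2(ii)]{JP}. Hence $\beta$ vanishes over $\bQ(\sqrt{-1})(t)$. Since $2$ is not a square in $\bQ(\sqrt{-1})$, the two residues at $t=0$ give $e_0=e_1=0$. Thus $\beta=0$.

\emph{Odd characteristic.} Let $\cO$ be a complete discrete valuation ring of characteristic zero with residue field $k$ and fraction field $K$. Since $\Gamma$ is smooth, $G$ lifts to a reductive group scheme over $\cO$. Its Euler characteristic in $\GW(\cO)_{(2)}$ maps to $1$ in $\GW(K)_{(2)}$. The map $\GW(\cO)\to\GW(K)$ is injective. So this class is $1$, and so is its image in $\GW(k)_{(2)}$.

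\emph{Non-reductive groups.} Let $k$ be perfect and let $G$ be a smooth linear algebraic group. The variety of maximal tori depends only on $G^0$, so assume that $G$ is connected. Its unipotent radical has a filtration by normal subgroups whose quotients are vector groups with linear $G$-action \cite{McN}. If $A\subset G$ is a normal vector subgroup with linear action, then $\Tor_G\to\Tor_{G/A}$ is a torsor under the vector bundle with fiber $A/A^T$ at $T$. By induction, $\Tor_G$ has the same suspension spectrum as the variety of maximal tori of the reductive quotient. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
The scheme $\cP/N$ is the scheme of maximal tori of the twist of $G$ by $\cP$. It is dualizable over $B$ by Theorem \ref{acyclic}(ii), so the transfer of \cite[\S1]{Lev} is defined. Its composite with $q$ is induced by the Euler characteristic in $\mathrm{End}(\one_B)$. This equals $1$ at every point of $B$ by Theorem \ref{main}, and it is invertible by (F1).

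For (ii), push the isomorphism of Theorem \ref{acyclic}(i) forward from $B$ to $k$. The assertion on Chow rings follows by taking for $\cP\to B$ the finite-dimensional approximations to $EG\to BG$. \qed

\begin{remark}\label{sharp}
For $G=\mathrm{PGL}_2$ over $\bZ_{(2)}$, the spectrum $(\Tor_G)_+$ is not dualizable. Let $i$ and $j$ be the inclusions of the closed and generic points, and let $E$ be the fiber of $(\Tor_G)_+\to\one$. The special fiber of $\Tor_G$ is $\bA^2$, so $i^*E=0$ and $E=j_!j^*E$. If $E$ were dualizable, then $i^*\iHom(E,\KGL)$ would vanish. However, the localization sequence of a split conic in $\bP^2_\bQ$ gives $\iHom(j^*E,\KGL)\simeq\KGL/2$. By d\'evissage,
\[
i^*\iHom(E,\KGL)\simeq i^*j_*(\KGL/2)\simeq\KGL/2\oplus\Sigma\KGL/2\ne0 .
\]
\end{remark}

\end{document}
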